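\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\mathsf p}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\LT}{\mathsf{LT}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Cartan-finite modules come from generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

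\begin{abstract}
Let $A$ be a complex algebra on which a polynomial or Laurent polynomial Cartan subalgebra acts diagonally, and let $P$ be the annihilator of a simple module that is finitely generated over this subalgebra. Unless the weights of $A/P$ are one-sided, we prove that a matrix ring over $A/P$ has a corner $H$ which is a simple generalized Weyl algebra attached to a hyperplane arrangement. The simple Cartan-finite modules with annihilator $P$ correspond bijectively to the simple $H$-modules that are free of finite rank over the base ring. We classify these, in all ranks, by irreducible difference systems with a local condition at each hyperplane. For classical Lie superalgebras, quantum groups and Yangians, we show that the ideals $P$ which occur are exactly the annihilators of simple bounded weight modules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

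A module is \emph{Cartan-finite} if it is finitely generated over the enveloping algebra of a Cartan subalgebra, and \emph{Cartan-free} if it is moreover free. Nilsson classified the Cartan-free modules of rank $1$ over simple Lie algebras \cite{N15,N16}. Grantcharov and Nguyen constructed families of higher rank \cite{GN}, and Mendon\c{c}a developed the theory of Cartan-finite modules \cite{Men}. For recent results on $\fr{sl}_2$, see \cite{GKM,GNZ}.

The classification problem has been posed for many other algebras, and has been studied one algebra at a time, mostly in rank $1$. In arbitrary rank it has been solved for the Witt algebras \cite{GLLZ} and the super-Virasoro algebras \cite{CLZ}, in both cases by reduction to modules over Weyl algebras.

Lopes and Nilsson \cite{LN} observed that many of the known examples are modules over a generalized Weyl algebra (GWA) $R(\sigma,a)$, in the sense of Bavula \cite{Bav}, which are free over $R$. They parametrized the free modules of rank $1$ as $V_\p$, with $\p\mid a$, and constructed simple free modules of every rank. They also proposed these modules as a common framework for the subject, and raised the question of their relation to weight modules.

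We prove that this framework is universal, provided that GWAs in several variables are allowed. Let $A$ be any algebra with a Cartan subalgebra, with no noetherian or finite generation hypothesis. Let $P$ be the annihilator of a simple Cartan-finite module. Assume that $A/P$ is \emph{balanced}: a linear function which is bounded below on its weights is also bounded above. Our main result, Theorem~\ref{T:main}, produces an idempotent $\varepsilon$ such that
\[
H=\varepsilon\Mat_k(A/P)\,\varepsilon
\]
is a simple \emph{hypertoric GWA}, and such that $M\mapsto\varepsilon M^k$ is a bijection
\[
\left\{\begin{array}{c}\text{simple Cartan-finite $A$-modules}\\ \text{with annihilator $P$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{simple $H$-modules, free of finite}\\ \text{rank over the base ring}\end{array}\right\}.
\]
The bijection extends to all simple modules with annihilator $P$, and it preserves weight modules. The hypothesis is necessary for this conclusion. It holds automatically for Kac--Moody algebras, classical Lie superalgebras, quantum groups, Yangians, and Witt and Virasoro-type algebras.

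Theorem~\ref{T:free} classifies the right-hand side. As in Block's theorem for $\fr{sl}_2$ \cite{Bl}, the parameters are irreducible difference systems, which we do not attempt to list. Theorem~\ref{T:ann} then determines which ideals $P$ occur for classical Lie superalgebras, quantum groups and Yangians: they are the annihilators of simple bounded weight modules. At the level of annihilators, this inverts the weighting functor of \cite{N16}.

The closest earlier structure theorem is that of Bell and Rogalski \cite{BR}, who showed that simple $\Z$-graded domains of Gelfand--Kirillov dimension $2$ are Morita equivalent to GWAs; see \cite{GRW} for constructions in higher rank. Our algebras $A/P$ need be neither simple nor domains. Hypertoric GWAs are twisted and quantum variants of the algebras in \cite{MVdB,BLPW}; compare also \cite{MT}. The appearance of hyperplanes is modelled on the Ore--Sato theorem for difference systems of rank $1$ (see \cite{LS}), and ends of orbits of divisors are used in a similar way in \cite{CC}. Section~\ref{S:weight} adapts arguments of Fernando \cite{Fer} and Mathieu \cite{Mat}.

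\subsection*{Structure of the paper}
In Section~\ref{S:orders} we show that $A/P$ is an order in a matrix ring over a graded division ring. Section~\ref{S:GWA} introduces hypertoric GWAs and classifies their simple free modules. In Section~\ref{S:scalar}, the core of the paper, we compare an order with components of rank $1$ to a hypertoric GWA. The main theorem follows in Section~\ref{S:general}. Section~\ref{S:weight} treats weight modules, and Section~\ref{S:ex} gives examples.

\subsection*{Conventions and notation}
We work over $\C$, and $q\in\C^\times$ is not a root of unity. The group $G$ is either $\C^n$ (\emph{classical type}) or $(\C^\times)^n$ (\emph{quantum type}), and is always written additively. Put $\Omega=\{1\}$ in classical type and $\Omega=q^{\Z}$ in quantum type. We use the Zariski topology on $G$. For $\lambda\in G$, the automorphism $\sigma_\lambda$ of $\mathcal O(G)$ is given by $\sigma_\lambda(r)(z)=r(z-\lambda)$. If $D$ is a prime divisor, $\pi_D$ is an equation of $D$. For a left $\mathcal O(G)$-module $X$, its localizations at $D$ and at a point $z$ are $X_D$ and $X_z$, and its weight space of weight $z$ is $X[z]$. A weight module is \emph{bounded} if the dimensions of its weight spaces are bounded.

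\section{Cartan-finite modules and Cartan orders}\label{S:orders}

\subsection{Algebras with a Cartan subalgebra}
Let $R=\mathcal O(G)$, with field of fractions $K$.

\begin{defi}
An \emph{algebra with Cartan subalgebra $R$} is a graded algebra $A=\bigoplus_{\lambda\in\Lambda}A_\lambda$ with a homomorphism $R\to A_0$, such that
\[
ur=\sigma_\lambda(r)u\qquad(u\in A_\lambda,\ r\in R).
\]
Here $\Lambda$ is a finitely generated subgroup of $G$, contained in $\Omega^n$ in quantum type. An $A$-module is \emph{Cartan-finite} if it is finitely generated over $R$. We call $A$ \emph{balanced} if every homomorphism $\Lambda\to\RR$ that is bounded below on $\supp A=\{\lambda\mid A_\lambda\ne0\}$ is also bounded above on it.
\end{defi}

The grading is the eigenspace decomposition for commutation with linear functions, or for conjugation by characters. In particular, all ideals are graded.

By a \emph{quasireductive} Lie superalgebra we mean a finite-dimensional $\fr g$ such that $\fr g_{\bar0}$ is reductive and acts semisimply on $\fr g$. We then take $R=U(\fr h)$, with $\fr h$ a Cartan subalgebra of $\fr g_{\bar0}$. To work with $\Z/2$-graded modules, replace $U(\fr g)$ by $U(\fr g)\rtimes\Z/2$ throughout.

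\begin{lemma}\label{L:balanced}
Every quotient of $A$ is balanced in the following cases.
\begin{enumerate}[label=(\alph*)]
\item $A$ receives a homomorphism from $U(\fr g)$ or $U_q(\fr g)$, where $\fr g$ is a finite-dimensional simple Lie algebra, $R$ is the Cartan part, and $\Lambda$ lies in the rational span of the roots.
\item $A=U(\fr g)$ for an indecomposable Kac--Moody algebra $\fr g$.
\item $A=U(\fr g)$ for a quasireductive Lie superalgebra $\fr g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell\neq0$ be bounded below on the support of a quotient $\bar A$. In (b) we take $\Lambda$ to be the root lattice. In (a) and (b), some Chevalley generator $e_i$ or $f_i$ is then nilpotent in $\bar A$. A power of this generator generates an ideal of finite codimension in $U(\fr{sl}_2)$ or $U_q(\fr{sl}_2)$, so $h_i$, respectively $K_i$, is algebraic in $\bar A$. Hence $\alpha_i^\vee$ is bounded on $\supp\bar A$, and $e_j$ is nilpotent for each neighbour $j$ of $i$. Continuing, all simple coroots are bounded on $\supp\bar A$. This proves (a).

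In (b), either $\supp\bar A\subseteq\{0\}$ or $\supp\bar A$ contains all roots \cite[Proposition~1.7]{Kac}. In the second case $\ell$ and all simple coroots vanish on imaginary roots, whose nonzero multiples are roots. This excludes indefinite type \cite[Theorem~5.6]{Kac}. In finite and affine type it makes $\ell$ a combination of simple coroots.

In (c), $\supp\bar A$ is stable under the Weyl group $W$ of $\fr g_{\bar0}$. The sum $\sum_{w\in W}w\lambda$ takes finitely many values on it, since $U(\fr g)$ is finite over $U(\fr g_{\bar0})$. So a lower bound for $\ell$ gives an upper bound.
\end{proof}

\begin{lemma}\label{L:shrink}
Let $M$ be a simple Cartan-finite module with annihilator $P$. There is a quotient $G'$ of $G$, of the same type, such that $M$ is torsionfree over $R'=\mathcal O(G')\subseteq R$ and $R/(R\cap P)$ is a finite product of copies of $R'$.
\end{lemma}
\begin{proof}
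Let $X\subseteq G$ be the variety of an associated prime of $M$, of least possible dimension. For $\lambda\in\Lambda$, let $M(\lambda)$ be the subspace killed by the ideal $I(X+\lambda)$. Then $A_\mu M(\lambda)\subseteq M(\lambda+\mu)$, so these subspaces span $M$. By minimality, $M(\lambda)$ is torsionfree over $\mathcal O(X+\lambda)$. Thus $M=\bigoplus_iM(\lambda_i)$ for finitely many distinct translates $X+\lambda_i$, with nonzero summands.

Let $G'$ be the closure of the stabilizer of $X$ in $\Lambda$, and let $X'\subseteq X$ be a coset of $G'$. Then $\bigoplus_iI(X'+\lambda_i)M(\lambda_i)$ is a submodule, which is proper by Nakayama's lemma. It is therefore zero, and $X=X'$. So $G'$ is connected and the $X+\lambda_i$ are disjoint. Now choose a projection of algebraic groups $G\to G'$.
\end{proof}

The algebra $A$ also has Cartan subalgebra $R'$, and $A/P$ remains balanced if it was so. An $A/P$-module is Cartan-finite, or is a weight module, for $R'$ if and only if it is so for $R$. If $G'=0$, then $A/P$ is a matrix algebra over $\C$. \textbf{From now on we assume $n\geq1$.}

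\subsection{Cartan orders}
If $A$ is torsionfree over $R$, then $Q=K\otimes_RA$ is a graded algebra containing $A$.

\begin{defi}
We call $A$ a \emph{Cartan order} if each $A_\lambda$ is finitely generated and torsionfree over $R$, and there is an idempotent $e\in Q_0$ such that:
\begin{enumerate}[label=(\roman*)]
\item every nonzero homogeneous element of $\Delta=eQe$ is invertible in $\Delta$;
\item there are homogeneous $p_i\in Qe$ and $p_i^*\in eQ$, for $1\le i\le d$, with $p_i^*p_j=\delta_{ij}e$ and $\sum_ip_ip_i^*=1$;
\item the group $\Gamma=\supp\Delta$ is dense in $G$.
\end{enumerate}
\end{defi}

In this case $Q\simeq\Mat_d(\Delta)$, and $Q$ is simple because its ideals are graded.

\begin{prop}\label{P:order1}
If $A$ is balanced and has a faithful simple Cartan-finite module $M$ which is torsionfree over $R$, then $A$ is a Cartan order.
\end{prop}
\begin{proof}
The component $A_\lambda$ consists of $\sigma_\lambda$-semilinear endomorphisms of $M$, so it is finitely generated and torsionfree. The space $V=K\otimes_RM$ is a faithful simple $Q$-module. Choose a nonzero homogeneous $u\in Q$ of least rank on $V$, and set $W=uV$. Each homogeneous $y\in uQ$ acts on $W$ either as zero or bijectively. The degrees of those acting bijectively form a semigroup $\Gamma\subseteq\supp A$.

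By simplicity of $V$, there are finitely many homogeneous $b_i,c_j\in Q$ with $\sum b_iW=V$ and $\bigcap\ker(uc_j)=0$. For any nonzero homogeneous $y\in Q$, some $uc_jyb_i$ is nonzero on $W$. So $\supp A$ lies in finitely many translates of $\Gamma$. As $A$ is balanced, a linear function which is nonnegative on $\Gamma$ is bounded on $\Gamma$, hence zero on it. The convex cone spanned by $\Gamma$ is thus a subspace, which implies that $\Gamma$ is a group.

The restrictions to $W$ of the elements of $(uQ)_0$ form a nonzero finite-dimensional algebra whose nonzero elements are bijective. It therefore contains the identity. Choose $e\in(uQ)_0$ restricting to the identity; it is an idempotent with image $W$. Then $\Delta=eQe$ has support $\Gamma$ and no homogeneous zero divisors, and $\Delta_0$ is a division algebra. This gives (i).

Simplicity and faithfulness of $V$ show that the pairing $eQ\times Qe\to\Delta$ is nondegenerate, and that finitely many homogeneous elements of $eQ$ separate the points of $Qe$. So $Qe$ has a finite homogeneous basis $(p_i)$ over $\Delta$, with a dual basis $(p_i^*)$ in $eQ$. The sum $\sum p_ip_i^*$ is the identity on $QeV=V$, proving (ii).

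If $\Gamma$ is not dense, it fixes a nonconstant $g\in R$. Then $\sum p_igp_i^*$ is a central unit of $Q$. It preserves $M$, which is the only simple $A$-submodule of $V$. Since $M$ has countable dimension, it is a scalar by Dixmier's form of Schur's lemma. But it acts on $eV$ as $g$, a contradiction.
\end{proof}

\begin{prop}\label{P:order2}
If $A_0$ is finitely generated over $R$ and $A$ has a faithful simple weight module $L$ with dense support, then $A$ is a Cartan order.
\end{prop}
\begin{proof}
Let $0\ne u\in A_\lambda$, and choose a weight vector $v$ with $uv\neq0$. There is $u'\in A_{-\lambda}$ with $u'uv=v$. In particular $u'u$ and $uu'$ are not nilpotent.

By density, $R$ embeds in $A$. Let $I$ be the ideal of $R$-torsion elements, and choose $0\ne g\in R$ with $gI_0=0$. The first paragraph gives $gI=0$, so $I=0$ because $A$ is prime. It also shows that $Q_0$ is semisimple.

Write $1=\sum e_i$ with primitive orthogonal idempotents in $Q_0$, and put $e=e_1$. As $Q$ is prime, $e_iQe\ne0$. For any nonzero homogeneous $u\in e_iQe$ we can find a homogeneous $u'\in eQe_i$ with $u'u=e$, and then $uu'=e_i$. This gives (i) and (ii). The support of $L$ lies in finitely many cosets of $\Gamma$, which gives (iii).

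Finally, choose $0\neq g\in R$ with $gp_i^*,p_ig\in A$ for all $i$. Whenever $p_i^*Q_\lambda p_j\neq0$, choose a nonzero $c_{ij}\in A\cap\Delta$ of the opposite degree. The semilinear maps $u\mapsto gp_i^*up_jgc_{ij}$ from $A_\lambda$ to $A_0$ have zero common kernel. Hence $A_\lambda$ is finitely generated.
\end{proof}

\section{Hypertoric generalized Weyl algebras}\label{S:GWA}

In this section and the next we write $Z=\mathcal O(G)$, with field of fractions $F$. We fix a dense subgroup $\Gamma\subseteq G$, free abelian with basis $\gamma_1,\dots,\gamma_m$. In quantum type we assume $N\Gamma\subseteq\Omega^n$ for some $N\geq1$; in classical type put $N=1$. We use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item No proper nonempty closed subset of $G$ is $\Gamma$-stable.
\item Cyclic subgroups of $\Gamma$ have closures of dimension at most $1$. Subgroups of $(N\Gamma)^s$ have connected closures in $G^s$.
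\item If $\varphi:\Z^k\to G^s$ is a homomorphism and $\mathcal C\subseteq\RR^k$ is a nonempty open convex cone, then $\varphi(\mathcal C\cap\Z^k)$ and $\varphi(\Z^k)$ have the same closure. Indeed, a closed subsemigroup of an algebraic group is a subgroup.
\end{enumerate}

\subsection{Orbits of divisors and walls}
Let $O$ be the $\Gamma$-orbit of a prime divisor $D$, with stabilizer $\Gamma_D$. It is infinite by (F1). We call $O$ a \emph{wall} if $\Gamma/\Gamma_D$ has rank $1$. In this case, fix a surjection $\ell_O:\Gamma\to\Z$ killing $\Gamma_D$. By (F2), the closure of $\ker\ell_O$ has codimension $1$, so it is the kernel of a linear function or a character $\theta_O$. The members of $O$ are components of fibres of $\theta_O$. In classical type we scale $\theta_O$ so that it extends $\ell_O$.

We need a compatible notion of side for all walls. Fix a group homomorphism $\log:\C\to\Q$ with $\log1=1$ in classical type, or $\log:\C^\times\to\Q$ with $\log q=1$ in quantum type. Let $\rho_O^0:G\to\Q$ be the rational multiple of $\log\circ\,\theta_O$ which extends $\ell_O$. Every rational linear relation among the $\ell_O$ also holds among the $\rho_O^0$, since a linear function or character which is trivial on $N\Gamma$ is trivial. Fix $\xi\in\Gamma\otimes\RR$ with all $\ell_O(\xi)$ irrational, and set
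\[
\rho_O(z)=\rho^0_O(z)+\ell_O(\xi).
\]
The \emph{side} of $z$ with respect to $O$ is the sign of $\rho_O(z)$, and its \emph{height} is $\lceil\rho_O(z)\rceil$. Both are constant on each member of $O$, and translation by $\lambda$ adds $\ell_O(\lambda)$ to the height. For finitely many walls $O_j$, write $\ell_j,\rho_j$ for these functions. The statement about relations gives:
\begin{equation}\label{E:xi}
\text{for each $z\in G$ there is $\xi_z\in\Gamma\otimes\RR$ with $\ell_j(\xi_z)=\rho_j(z)\ne0$ for all $j$.}
\end{equation}

Make the set of prime divisors into a graph by joining $D$ to each $D\pm\gamma_i$.

\begin{lemma}\label{L:ends}
Every finite set of prime divisors lies in a finite set $\Sigma$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $O$ is a wall meeting $\Sigma$, then $O\setminus\Sigma$ has two components $O^+$ and $O^-$, containing the members of large positive and large negative height. For every other orbit, $O\setminus\Sigma$ is connected.
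\item If $D$ and $D+\lambda$ lie in the same component, they are joined in it by a path whose steps add up to $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
An orbit is a Cayley graph of $\Gamma/\Gamma_D$. It has two ends if it is a wall, and one end otherwise. In each wall meeting the given set, add a band of heights wide enough to separate the ends. Then add the finitely many finite components of the complement. This gives (a).

Every component contains a vertex so far from $\Sigma$ that closed paths at this vertex, representing generators of $\Gamma_D$, avoid $\Sigma$. Inserting such closed paths gives (b).
\end{proof}

\subsection{Definition and simplicity}
Let $Z*\Gamma=\bigoplus Zt_\lambda$ be a crossed product, so that
\[
t_0=1,\qquad t_\lambda r=\sigma_\lambda(r)t_\lambda,\qquad t_\lambda t_\mu\in Z^\times t_{\lambda+\mu}.
\]
In classical type put $S=Z$. In quantum type, $S$ may be $Z$ or, more generally, a quantum torus at roots of unity with centre $Z$, on which $\Gamma$ acts by scaling the generators, extending $\sigma$. In all cases $S$ is a domain and an Azumaya algebra, free over $Z$. Let $S*\Gamma=\bigoplus St_\lambda$, where $t_\lambda$ induces the given action on $S$.

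Choose distinct walls $O_1,\dots,O_s$ and multiplicities $w_j\in\Z_{>0}$. The members of $O_j$ of height $0$ form a fibre of $\theta_{O_j}$. Let $a_{j,0}=\theta_{O_j}-\text{const}$ be its equation, and put $a_{j,k}=\sigma_\lambda(a_{j,0})$ whenever $\ell_j(\lambda)=k$.

\begin{defi}
The \emph{hypertoric GWA} with these data, and with base ring $Z$, is
\[
H=\bigoplus_{\lambda\in\Gamma}Sa_\lambda t_\lambda\subseteq S*\Gamma,\qquad
a_\lambda=\prod_{j}\ \prod_{\ell_j(\lambda)<k\le0}a_{j,k}^{w_j}.
\]
It is \emph{split} if $S=Z$ and, after rescaling by units, $t_\lambda t_\mu=t_{\lambda+\mu}$.
\end{defi}

The order of $a_\lambda$ along $D$ is $w_j$ if $D\in O_j$ is on the negative side and $D-\lambda$ is on the positive side. Otherwise it is $0$. Consequently
\begin{equation}\label{E:ratio}
a_\lambda\,\sigma_\lambda(a_\mu)/a_{\lambda+\mu}\in Z,
\end{equation}
so $H$ is a subalgebra. Moreover, the function \eqref{E:ratio} is nonzero at $z$ unless, for some $j$, the point $z-\lambda$ is on the opposite side from both $z$ and $z-\lambda-\mu$.

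If $\Gamma\simeq\Z$, then $H$ is split. Taking all $\ell_j$ equal, we get the ordinary GWA $Z(\sigma,a)$, with $a=\prod a_{j,0}^{w_j}$, $y=t_1$ and $x=at_{-1}$. For $\Gamma=\Z^n\subset\C^n$, the $n$ coordinate walls with multiplicity $1$ give the $n$-th Weyl algebra in the split case.

\begin{prop}\label{P:simple}
The algebra $H$ is simple, and every $H$-module which is finitely generated over $Z$ is free over $Z$.
\end{prop}
\begin{proof}
A nonzero ideal $I$ is graded, so it meets $S$, and hence $Z$, nontrivially. Suppose that $I\cap Z$ vanishes at $z$. By \eqref{E:xi}, the open cone $\mathcal C$ on which each $\ell_j$ has the sign of $\rho_j(z)$ is nonempty. For $\lambda\in\mathcal C\cap\Gamma$ and $g\in I\cap Z$, the element $(a_{-\lambda}t_{-\lambda})g(a_\lambda t_\lambda)$ of $I\cap Z$ is $\sigma_{-\lambda}(g)$ times a function which is nonzero at $z$. So $g(z+\lambda)=0$, and $g=0$ by (F3). This contradiction shows that $1\in I$.

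For freeness we use derived weighting, as in \cite{Men}. If $M$ is finitely generated over $Z$, then $\bigoplus_{z\in G}\operatorname{Tor}^Z_1(M,\C_z)$ is an $H$-module by functoriality, with $H_\lambda$ shifting $z$ to $z+\lambda$. It is killed by any $0\ne g\in Z$ such that $M[g^{-1}]$ is free. As $H$ is simple, it is zero. Thus $M$ is projective. Finitely generated projective modules over polynomial and Laurent polynomial rings are free, by the theorems of Quillen, Suslin and Swan \cite{Swan}.
\end{proof}

\subsection{Classification of the simple free modules}
Let $\Delta=F\otimes_ZH$, and let $E$ be a $\Delta$-module of finite dimension over $F$. When $S=Z$, this is a system of linear difference equations. In the split case it is given by matrices $T_i\in\mathrm{GL}_r(F)$ with $T_i\sigma_{\gamma_i}(T_j)=T_j\sigma_{\gamma_j}(T_i)$, up to gauge equivalence. A \emph{lattice} in $E$ is a finitely generated $Z$-submodule which spans $E$.

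Take any lattice $X$. Choose $\Sigma$ as in Lemma~\ref{L:ends}, so large that $(t_{\pm\gamma_i}X)_D=X_D$ for $D\notin\Sigma$. Then $(t_\lambda X)_D=X_D$ whenever $D$ and $D-\lambda$ lie in the same component. So, for any fixed $D$, the module $(t_\lambda X)_D$ depends only on the component of $D-\lambda$, as long as $D-\lambda\notin\Sigma$. For $D$ in a wall, put
\[
E_D^{\pm}=(t_\lambda X)_D,\qquad\text{where the height of $D-\lambda$ tends to $\pm\infty$}.
\]
For other $D$ there is just one value, which we denote by both $E^+_D$ and $E_D^-$. These modules do not depend on $X$, because two lattices agree at almost all divisors. They satisfy $t_\mu E_D^\pm=E^\pm_{D+\mu}$.

\begin{thm}\label{T:free}
The map $M\mapsto F\otimes_ZM$ is a bijection from the isomorphism classes of simple $H$-modules which are free of finite rank over $Z$ to those of simple finite-dimensional $\Delta$-modules $E$ such that
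\begin{equation}\label{E:jump}
\pi_D^{w}E_D^+\subseteq E_D^-\subseteq E_D^+
\end{equation}
for one, or equivalently every, member $D$ of each wall. Here $w=w_j$ on $O_j$, and $w=0$ on all other walls.
\end{thm}
\begin{proof}
We first show that any finite-dimensional $E$ has an $H$-stable lattice if and only if \eqref{E:jump} holds. Let $X$ be stable, so that $a_\lambda(t_\lambda X)_D\subseteq X_D$. Taking $D$ very high and $D-\lambda$ very low gives $E_D^-\subseteq E_D^+$. The opposite choice gives $\pi_D^wE^+_D\subseteq E_D^-$.

Conversely, assume \eqref{E:jump}. Set $X'_D=E_D^-$ if $D$ is a member of a wall on the negative side, and $X'_D=E^+_D$ otherwise. Then $X'_D=X_D$ for almost all $D$, so $X'=\bigcap_DX'_D$ is a reflexive lattice. By \eqref{E:jump}, $a_\lambda t_\lambda X'_{D-\lambda}\subseteq X'_D$ for all $D$ and $\lambda$. Hence $SX'$ is $H$-stable.

If $M$ is simple and free, then $F\otimes M$ is simple. If $E$ is simple and $M$ is a stable lattice, every nonzero submodule of $M$ spans $E$. The quotient by such a submodule is killed by a nonzero element of $Z$, so it vanishes because $H$ is simple. Thus $M$ is simple, and it is the only stable lattice in $E$. It is free by Proposition~\ref{P:simple}.
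\end{proof}

\subsection{Rank one modules and modules of arbitrary rank}
Assume that $H$ is split. Given integers $0\le\p_j\le w_j$ and a $1$-cocycle $\eta:\Gamma\to Z^\times$, let $V_{\p,\eta}=Z$ with the action
\[
(a_\lambda t_\lambda)\cdot r=\eta(\lambda)\,\sigma_\lambda(r)\prod_j\Big(\prod_{\ell_j(\lambda)<k\le0}a_{j,k}^{\p_j}\prod_{0<k\le\ell_j(\lambda)}a_{j,k}^{w_j-\p_j}\Big).
\]
For $\Gamma\simeq\Z$ these are the modules $V_\p$ of \cite{LN}.

\begin{cor}\label{C:split}
Let $H$ be split.
\begin{enumerate}[label=(\alph*)]
\item The free modules of rank $1$ are the $V_{\p,\eta}$. They are simple, and are classified by $\p$ and the class of $\eta$ in $H^1(\Gamma,Z^\times)$.
\item If $\Gamma$ has rank $n$, there are simple free modules of every rank $r\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) One-dimensional $\Delta$-modules are classified by $H^1(\Gamma,F^\times)$. On each wall we have $E_D^-=\pi_D^kE_D^+$ for an integer $k$, the \emph{jump}, which is additive in the cocycle. The cocycle
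\[
\varphi_j(\lambda)=\prod_{0<k\le\ell_j(\lambda)}a_{j,k}\prod_{\ell_j(\lambda)<k\le0}a_{j,k}^{-1}
\]
has jump $1$ on $O_j$ and $0$ elsewhere, and $V_{\p,\eta}$ is a stable lattice for $\eta\prod\varphi_j^{w_j-\p_j}$. By Theorem~\ref{T:free} for $Z*\Gamma$, a class with no jumps comes from $H^1(\Gamma,Z^\times)$. This group embeds in $H^1(\Gamma,F^\times)$ by (F1). Now apply Theorem~\ref{T:free} to $H$.

(b) Choose a surjection $\ell:\Gamma\to\Z$. The fixed field of $\ker\ell$ is $\C(\theta)$, where $\theta$ is a linear function with $\sigma_\lambda\theta=\theta-\ell(\lambda)$, or a character with $\sigma_\lambda\theta=\zeta^{\ell(\lambda)}\theta$ and $\zeta$ not a root of unity. For $r\ge2$, let $\theta$ act on $U=\C[t^{\pm1}]$ by
\[
\theta\cdot t^k=t^{k+r-1}+kt^k+t^{k-1},\qquad\text{respectively}\qquad \theta\cdot t^k=\zeta^{-k}t^{k+r}.
\]
Then $U$ is free on $1,\dots,t^{r-1}$ over $\C[\theta]$, respectively $\C[\theta^{\pm1}]$, and it has no proper nonzero $\theta$-stable ideal. Extend scalars to $Z$, and let $t_\lambda$ act by $\sigma_\lambda\otimes t^{\ell(\lambda)}$. An $F$-subspace of $F\otimes U$ stable under $\ker\ell$ is defined over $\C(\theta)$. So $F\otimes U$ is simple, and so is its stable lattice $Z\otimes U$.
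\end{proof}

\section{The case where the components have rank one}\label{S:scalar}

Let $\Delta=\bigoplus_{\lambda\in\Gamma}Fx_\lambda$ be a graded division ring with $x_\lambda r=\sigma_\lambda(r)x_\lambda$. Let $B\subseteq\Delta$ be a graded subring such that $B_0=Z$ and each $B_\lambda$ is a nonzero finitely generated $Z$-module. We first describe $B$ in codimension $1$.

\begin{lemma}\label{L:codim1}
There are a hypertoric GWA $H\subseteq\Delta$, with $S=Z$, and $0\ne f\in Z$ such that $fBf\subseteq H$, and $(B_\lambda)_D=(H_\lambda)_D$ whenever $f$ vanishes identically on neither $D$ nor $D-\lambda$.
\end{lemma}
\begin{proof}
Regard $(D,\lambda)$ as an arrow from $D-\lambda$ to $D$. Call it \emph{invertible} if
\[
(B_\lambda)_D(B_{-\lambda})_{D-\lambda}=Z_D.
\]
Inverses and composites of invertible arrows are invertible. For fixed $\lambda$, the arrow $(D,\lambda)$ is invertible for almost all $D$. So Lemma~\ref{L:ends} gives a finite set $\Sigma$ such that every arrow within one component of its complement is invertible. In each orbit $O$ choose a \emph{base component}: $O^-$ if there are two components, and $O\setminus\Sigma$ otherwise.

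For $0\ne x\in\Delta_\lambda$, define $\nu_D(x)$ by $Z_Dx=\pi_D^{\nu_D(x)}(B_\lambda)_D$. For $0\neq y\in\Delta_\mu$,
\begin{equation}\label{E:nu}
\nu_D(xy)\ge\nu_D(x)+\nu_{D-\lambda}(y),
\end{equation}
with equality if $(D,\lambda)$ or $(D-\lambda,\mu)$ is invertible. Choose $y$ so that $D-\lambda-\mu$ lies in the base component, and put
\[
v_D(x)=\nu_D(xy)-\nu_{D-\lambda}(y).
\]
Two choices of $y$ differ by a right factor whose arrow is invertible, so $v_D(x)$ is well defined. It follows that
\[
v_D(xx')=v_D(x)+v_{D-\lambda}(x'),\qquad v_D|_{F^\times}=\ord_D.
\]
Also $v_D(x)\geq\nu_D(x)$, with equality if $(D,\lambda)$ is invertible or starts in the base component. In particular, $v_D(x)=0$ for almost all $D$.

Since $Z$ is a UFD, we can choose $t_\lambda\in\Delta_\lambda$ with $v_D(t_\lambda)=0$ for every $D$, and with $t_0=1$. Then $t_\lambda t_\mu\in Z^\times t_{\lambda+\mu}$. Write $(B_\lambda)_D=\pi_D^{\kappa(D,\lambda)}Z_Dt_\lambda$. The function $\kappa=v-\nu$ is nonnegative, and is subadditive under composition of arrows. It vanishes on arrows within a component and on arrows starting in a base component. By subadditivity, it takes a single value $w_O$ on all arrows from $O^+$ to $O^-$.

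Define $H$ using the $t_\lambda$ and the walls with $w_O>0$. Let $\Sigma'$ consist of $\Sigma$ and the finitely many members of the sets $O^\pm$ which lie on the side $\mp$. Then $\kappa(D,\lambda)=\ord_Da_\lambda$ if $D,D-\lambda\notin\Sigma'$. It suffices to take $f=\prod_{D\in\Sigma'}\pi_D^b$, where $b\geq1$ bounds all the $w_O$.
\end{proof}

The reverse inclusion is harder, since $B_\lambda$ need not be reflexive, and one element of $Z$ has to work for all $\lambda$ at once.

\begin{thm}\label{T:conductor}
With $H$ as above, there is $0\ne g\in Z$ such that $gBg\subseteq H$ and $gHg\subseteq B$.
\end{thm}
\begin{proof}
It remains to prove the second inclusion. For this we replace $B$ by $B\cap H$. The support of $H_\lambda/B_\lambda$ is then contained in
\[
V(f)\cup(V(f)+\lambda)\cup C_\lambda,
\]
where $V(f)$ is the zero set of $f$ and $C_\lambda$ is closed of codimension at least $2$.

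For points with $z-z'=\lambda\in\Gamma$, call the step $z'\to z$ \emph{full} if $(B_\lambda)_z=(H_\lambda)_z$. Call a sequence of points \emph{monotone} if it changes side at most once for each $O_j$. By the remark after \eqref{E:ratio}, the composite of a monotone sequence of full steps is full.

Choose a complete fan in $\Gamma\otimes\RR$ whose maximal cones are spanned by bases of $\Gamma$, such that no $\ell_j$ takes both signs on one cone. It exists because every rational fan has a smooth refinement \cite[\S2.6]{Ful}. Let $\mathcal V$ be its finite set of ray generators. Let $b$ be the dimension of the span of all translates of $f$. Define
\[
Y=V(f)\cup\bigcup_{v\in\mathcal V}\ \bigcup_{|i|\le b}\overline{C_{iv}+\Z v}.
\]
By (F2) and the codimension bound, $Y$ is a proper closed subset of $G$.

\smallskip\noindent\emph{Step 1. If $z,z'\notin Y$ and $z-z'\in\Z v$ with $v\in\mathcal V$, then $z'\to z$ is full.}

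The sequence $k\mapsto f(z+kv)$ is nonzero and satisfies a reversible linear recurrence of order $b$. So it never has $b$ consecutive zeros. We can therefore move from $z'$ to $z$ in one direction, by steps $iv$ with $|i|\le b$, through points outside $V(f)$. These points also avoid the sets $C_{iv}$, because $z\notin Y$. All the steps are full, and the sequence is monotone.

\smallskip\noindent\emph{Step 2. If $z,z'\notin Y$ and $z-z'\in\Gamma$, then $z'\to z$ is full.}

Let $(v_i)$ and $(v_i')$ span maximal cones containing the vectors $\xi_z$ and $\xi_{z'}$ of \eqref{E:xi}. Let $(v_i'')$ span a maximal cone whose interior meets the open set $\{\sum k_iv_i-\sum k_i'v_i'\mid k_i,k_i'>0\}$. For $(k,k')\in N\Z^{2m}$, define $k''\in\Z^m$ by
\[
z'+\sum k_i'v_i'+\sum k_i''v_i''=z+\sum k_iv_i.
\]
Consider the broken path from $z'$ to $z$ with steps $k_i'v_i'$, then $k_i''v_i''$, then $-k_iv_i$. If $k,k',k''\ge0$, it is monotone: no side changes in the first or last part, and each $\rho_j$ is monotone on the middle part. By the choice of $(v_i'')$, these inequalities hold on a translate of $\mathcal C\cap N\Z^{2m}$, for a nonempty open cone $\mathcal C$.

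The tuple of vertices of the path is an affine function of $(k,k')$ with values in $G^{3m+1}$. The closure $X$ of its image is irreducible by (F2), and the monotone paths are dense in $X$ by (F3). No vertex lies in $Y$ identically on $X$. For the vertices in the first and last parts, this is seen at $k=k'=0$, where they equal $z'$ and $z$. Each vertex in the middle part runs through a coset of $N\Gamma$, which is dense, since $(k',k'')$ can be used as coordinates in place of $(k,k')$. So some monotone path has all its vertices outside $Y$. Its steps are full by Step~1.

\smallskip\noindent\emph{Step 3. Conclusion.}

By (F1) and noetherianity, there is a finite set $\Pi\subset\Gamma$ with $\bigcap_{\mu\in\Pi}(Y+\mu)=\varnothing$. Choose $0\ne g_0\in Z$ with $g_0t_\mu\in B$ and $t_\mu^{-1}g_0\in B$ for all $\mu\in\Pi$. Given $h\in H_\lambda$ and $z\in G$, choose $\mu,\mu'\in\Pi$ with $z-\mu\notin Y$ and $z-\lambda-\mu'\notin Y$. Write
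\[
g_0^2hg_0^2=(g_0t_\mu)\,\big(t_\mu^{-1}g_0\,h\,g_0t_{\mu'}\big)\,(t_{\mu'}^{-1}g_0).
\]
The middle factor is in $H$, and by Step~2 it is in $(B_{\lambda-\mu+\mu'})_{z-\mu}$. Thus $g_0^2hg_0^2\in(B_\lambda)_z$ for every $z$, so it is in $B_\lambda$. Take $g=fg_0^2$.
\end{proof}

\section{The general case}\label{S:general}

Let $A$ be a Cartan order, with $R,K,Q,e,\Delta,\Gamma,d$ as in Section~\ref{S:orders}. Let $F$ be the centre of the division algebra $\Delta_0$, and let $Z$ be the integral closure of $R$ in $F$.

\subsection{The graded division ring}
We use the following facts about Brauer groups over $\C$. A Brauer class over the function field of a smooth variety ramifies along finitely many prime divisors, and it comes from the variety if it ramifies along none. The Brauer group of $\C^n$ is zero. For these, see \cite{CTS}. The Brauer group of a torus consists of the classes of tensor products of symbol algebras in its characters \cite{Mag}.

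\begin{lemma}\label{L:Delta}
We have $Z=\mathcal O(\tilde G)$, where $\tilde G=G$ in classical type and $\tilde G\to G$ is an isogeny in quantum type. The group $\Gamma$ lifts to a subgroup of $\tilde G$ as in Section~\ref{S:GWA}. Moreover, $\Delta_0=F\otimes_ZS$ with $S$ as in that section, and there are nonzero $x_\lambda\in\Delta_\lambda$ which induce the action of $\Gamma$ on $S$ and satisfy $x_\lambda x_\mu\in Fx_{\lambda+\mu}$.
\end{lemma}
\begin{proof}
Conjugation by homogeneous units defines an action of $\Gamma$ on $F$ and $Z$, extending its action on $R$. The branch locus of $\operatorname{Spec}Z\to G$ is proper, closed and $\Gamma$-stable, hence empty. A connected finite \'etale cover of $\C^n$ is trivial, and one of a torus is an isogeny. Automorphisms covering translations are translations. So $\Gamma$ lifts to a dense subgroup of $\tilde G$, and we may take $N$ to be the degree of the cover.

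The ramification divisors of $\Delta_0$ form a finite $\Gamma$-stable set, so there are none. In classical type this gives $\Delta_0=F$. In quantum type, the normal form of an alternating integer matrix writes the class of $\Delta_0$ as a product of symbols $(\chi_1,\chi_2),(\chi_3,\chi_4),\dots$ in a basis of characters. This product is a quantum torus $S$ with centre $Z$. As $S$ is a domain, $F\otimes S$ is a division algebra, so it is isomorphic to $\Delta_0$.

Lift the action of a basis of $\Gamma$ to $S$ by scaling generators. By the Skolem--Noether theorem, the resulting action is induced by elements $x_\lambda\in\Delta_\lambda$. Then $x_\lambda x_\mu x_{\lambda+\mu}^{-1}$ is central in $\Delta_0$.
\end{proof}

\begin{prop}\label{P:c}
There are a hypertoric GWA $H\subseteq\Delta$, with base ring $Z$ and $FH=\Delta$, and $0\ne c\in Z$ such that $cAc\subseteq H$ and $cHc\subseteq A$.
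\end{prop}
\begin{proof}
View $S$ as a subring of $eQ_0e$, with unit $e$. Choose $0\neq f\in R$ with $fS\subseteq A$. Then $B=S+SAfS$ is a graded subring of $\Delta$, and each $B_\lambda$ is a lattice in $\Delta_\lambda$.

Put $B^\flat_\lambda=B_\lambda\cap Fx_\lambda$. Since $S$ is Azumaya and $B_\lambda x_\lambda^{-1}$ is an $S$-subbimodule of $F\otimes S$, we have $B_\lambda=SB_\lambda^\flat$. Since $Z$ is integrally closed, $B^\flat_0=Z$. Apply Theorem~\ref{T:conductor} to $B^\flat$, obtaining $H^\flat$ and $g$. Then $H=SH^\flat$ satisfies $gBg\subseteq H$ and $gHg\subseteq B$. As $eAfe\subseteq B$ and $fB\subseteq A$, we can take $c=fg$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{T:order}
Let $A$ be a Cartan order and let $H$ be as above. There is an idempotent $\varepsilon\in\Mat_k(A)$, for some $k$, with $\varepsilon\Mat_k(A)\varepsilon\simeq H$ and the following properties.
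\begin{enumerate}[label=(\alph*)]
\item The entries of $\varepsilon$ generate the smallest nonzero ideal of $A$.
\item The functor $M\mapsto\varepsilon M^k$ gives a bijection from faithful simple $A$-modules to simple $H$-modules, up to isomorphism.
\item Such an $M$ is a weight module if and only if $\varepsilon M^k$ is.
\item Such an $M$ is Cartan-finite if and only if $\varepsilon M^k$ is free of finite rank over $Z$. In this case $\rank_RM=d\,[F:K]\rank_Z\varepsilon M^k$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\cP=AcH\subseteq Qe$ and $\cP'=HcA\subseteq eQ$. By Proposition~\ref{P:c}, $J=\cP\cP'$ is an ideal of $A$, and $\cP'\cP$ is a nonzero ideal of $H$. So $\cP'\cP=H$ by Proposition~\ref{P:simple}. Write $e=\sum_{i=1}^ky_ix_i$ with homogeneous $x_i\in\cP$ and $y_i\in\cP'$. Then $\varepsilon=(x_iy_j)$ is idempotent. The maps
\[
h\mapsto(x_ihy_j),\qquad (u_{ij})\mapsto\sum y_iu_{ij}x_j
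\]
are inverse isomorphisms between $H$ and $\varepsilon\Mat_k(A)\varepsilon$. Also $\cP=\sum Ax_i$ and $\cP'=\sum y_iA$, so the entries of $\varepsilon$ generate $J$.

A nonzero ideal $I$ of $A$ meets $R$ nontrivially, because $Q$ is simple. So $\cP'I\cP=H$, and $J=\cP\cP'I\cP\cP'\subseteq I$. This proves (a). For any idempotent, $M\mapsto\varepsilon M^k$ is a bijection from the simple modules it does not kill to the simple modules of the corner. By (a), the former are the faithful ones, which proves (b).

Set $M'=\varepsilon M^k\simeq\cP'\otimes_AM=\sum_iy_i\otimes M$. If $M$ is a weight module, or is finitely generated over $R$, the same is true of $M'$. Since $Z$ is finite \'etale over $R$, these properties are the same over $R$ and over $Z$. In the other direction, $M$ is a quotient of $\cP\otimes_HM'$. This proves (c) and, with Proposition~\ref{P:simple}, one implication in (d).

Finally, let $M'$ be simple and free of finite rank. Put $E=FM'$ and $V=Qe\otimes_\Delta E$, which is a simple $Q$-module. Consider $\cP M'\subseteq V$. Choose $0\neq g\in R$ with $gp_i^*\in A$ for all $i$. Then $cgp_i^*\cP\subseteq H$, so
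\[
\cP M'\subseteq\sum_ip_i(cg)^{-1}M'
\]
is finitely generated over $R$. A nonzero submodule $U\subseteq\cP M'$ spans $V$ over $K$. Hence $\cP'U$ is a nonzero submodule of $M'$, and $U\supseteq\cP\cP'U=\cP M'$. So $\cP M'$ is simple, and it corresponds to $M'$ because $\cP'\cP M'=M'$. Its rank is $\dim_KV=d\dim_KE$.
\end{proof}

We regard $\C$ as the hypertoric GWA with $n=0$.

\begin{thm}\label{T:main}
Let $A$ be any algebra with a Cartan subalgebra. Let $P$ be the annihilator of a simple Cartan-finite module, and assume that $A/P$ is balanced. Then there is an idempotent $\varepsilon\in\Mat_k(A/P)$ such that $H=\varepsilon\Mat_k(A/P)\varepsilon$ is a simple hypertoric GWA, and $M\mapsto\varepsilon M^k$ is a bijection from the simple $A$-modules with annihilator $P$ to all simple $H$-modules, up to isomorphism.

Under this bijection, the Cartan-finite modules correspond to the free modules of finite rank classified in Theorem~\ref{T:free}, and weight modules correspond to weight modules. In particular, $P$ is the annihilator of a simple bounded weight module.
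\end{thm}
\begin{proof}
Combine Lemma~\ref{L:shrink}, Proposition~\ref{P:order1} and Theorem~\ref{T:order}. For the last assertion, let $\fr m$ be a maximal ideal of $Z$. A simple quotient of $H/H\fr m\neq0$ is a weight module, and it corresponds to a simple weight module $L$ with annihilator $P$. Each $L[z]$ is cyclic over $(A/P)_0$. So its dimension is at most the number of generators of $(A/P)_0$ over $R$.
\end{proof}

\begin{cor}\label{C:rank1}
Suppose in addition that $n=1$, $\Lambda\simeq\Z$ and $\dim A/P=\infty$. Then $H$ is an ordinary simple GWA $Z(\sigma,a)$. The simple Cartan-finite modules with annihilator $P$ are free over $R$, and their ranks are all the positive multiples of a single integer $r_0$. Those of rank $r_0$ correspond to the modules $V_\p$ with $\p\mid a$.
\end{cor}
\begin{proof}
Here $\Gamma\simeq\Z$, so $H$ is split. The modules are torsionfree over the PID $R$. Apply Corollary~\ref{C:split} and Theorem~\ref{T:order}(d).
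\end{proof}

\begin{rmk}\hfill
\begin{enumerate}[label=(\roman*)]
\item The hypothesis of Theorem~\ref{T:main} is necessary. If $P$ is the annihilator of a simple weight module, then $\supp(A/P)$ is symmetric, by the first paragraph of the proof of Proposition~\ref{P:order2}. An unbalanced example is $\C[h][y;\sigma]$ acting on $\C[h]$, with $y$ acting as the shift $\sigma$.
\item If $A/P$ is simple, it is Morita equivalent to $H$. If moreover $P\cap R=0$, the proof of Proposition~\ref{P:simple} shows that all its Cartan-finite modules are free over $R$. For other $P$ and $n\geq2$, we assert freeness only for $\varepsilon M^k$.
\end{enumerate}
\end{rmk}

\section{Lifting bounded weight modules}\label{S:weight}

We now prove a converse to the last assertion of Theorem~\ref{T:main}.

\begin{defi}
A homogeneous $u\in A$ is \emph{tame} if each $x\in A$ satisfies an identity
\begin{equation}\label{E:tame}
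\sum_{j=0}^sc_j\,u^{s-j}xu^j=0,
\end{equation}
where $\sum c_jX^j$ is $(X-1)^s$ in classical type, and is a monic polynomial of degree $s$ with distinct roots in $\Omega$ in quantum type.
\end{defi}

In classical type this says that $\operatorname{ad}u$ is locally nilpotent. In $U_q(\fr g)$, the element $F_i^{-k}xF_i^k$ of the localization is a Laurent polynomial in $q^k$, as one checks on generators (see \cite[\S4]{Ped}). So the $F_i$ are tame, and so are their images under the Chevalley and Lusztig automorphisms. Since \eqref{E:tame} gives $u^sx\in Au$, a tame element acts on a simple module either injectively or locally nilpotently.

\begin{prop}\label{P:lift}
Let $L$ be a simple bounded weight module. Suppose that tame elements $u_1,\dots,u_n$ act injectively on $L$, and that their degrees $\beta_i$ generate a dense subgroup of $G$ which has finite index in $\Lambda$. Then the annihilator of $L$ is the annihilator of a simple Cartan-finite module.
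\end{prop}
\begin{proof}
We may assume that $L$ is faithful.

\smallskip\noindent\emph{Step 1. $A$ is a Cartan order.}
The support of $L$ is dense, and it meets finitely many cosets of $\sum\Z\beta_i$. In one of these cosets choose a weight $z_0$ of maximal multiplicity. The $u_i$ are bijective between the weight spaces over $z_0+\sum\Z_{\geq0}\beta_i$. For $x\in A_0$, let $\tau(x)$ be the function
\[
k\mapsto\operatorname{tr}\big(x\mid L[z_0+\textstyle\sum k_i\beta_i]\big),\qquad k\in\Z_{\geq0}^n.
\]
By \eqref{E:tame}, it satisfies a linear recurrence in each variable. So it belongs to the ring $\tilde R$ of polynomials in the $k_i$, respectively Laurent polynomials in the $q^{k_i}$. This ring is a domain which is finite over $R$, and $\tau$ is $R$-linear.

The matrices $(\tau(x_iy_j))$ have rank at most $(\dim L[z_0])^2$, since this is true at every $k$. Hence the radical $I$ of the pairing $\tau(xy)$ is cut out by finitely many $y_j$, and $A_0/I$ embeds in a finite power of $\tilde R$.

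The algebra $A_0$ acts on each $L[z]$ as the full matrix algebra. So $I$ kills the weight spaces over $z_0+\sum\Z_{\geq0}\beta_i$. By \eqref{E:tame} and injectivity of $u_i$, an element that kills $L[z+j\beta_i]$ for all $j\geq1$ also kills $L[z]$. Thus $I$ kills the weight spaces over the entire coset. Taking all cosets, we see that $A_0$ is finitely generated over $R$, and Proposition~\ref{P:order2} applies.

\smallskip\noindent\emph{Step 2. The commutators of the $t_\lambda$.}
Let $H\subseteq S*\Gamma$ be as in Theorem~\ref{T:order}. Being dense, $\Gamma$ has finite index in $\Lambda$. Left multiplication by $u_i$ on $Q$ is injective, so $u_i$ is a unit of $Q$. Replace the $u_i$ by powers so that $\beta_i\in\Gamma$. Call a sequence \emph{admissible} if it is a finite combination of the sequences $k^s\omega^k$ with $\omega\in\Omega$. By \eqref{E:tame}, the sequence $u_i^ku_ju_i^{-k}$ is admissible, with coefficients in $Q$.

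Write $t_i=t_{\beta_i}$ and $\sigma_i=\sigma_{\beta_i}$. Fix $i,j$, and let $t_it_j=\upsilon t_jt_i$ with $\upsilon\in Z^\times$. We claim that $\upsilon$ is a scalar with a positive power in $\Omega$.

The space $\bigoplus_{\lambda\in\Gamma}(Qe)_\lambda$ is a free right module over $\bigoplus Ft_\lambda$, with a finite basis in degree $0$. On it, $u_i$ has a matrix $U_it_i$ with $U_i\in\mathrm{GL}_r(F)$. Put
\[
P_k=U_i\sigma_i(U_i)\cdots\sigma_i^{k-1}(U_i),\qquad \upsilon_k=\upsilon\,\sigma_i(\upsilon)\cdots\sigma_i^{k-1}(\upsilon).
\]
The matrix of $u_i^ku_ju_i^{-k}$ is $\upsilon_kP_k\sigma_i^k(U_j)\sigma_j(P_k)^{-1}t_j$. Taking determinants, the sequence
\[
\delta_k=\upsilon_k^r\;\sigma_i^k(\det U_j)\;\frac{\det P_k}{\sigma_j(\det P_k)}
\]
is admissible, with coefficients in $F$.

Fix a monomial order on $Z$, and extend the leading term $\LT$ multiplicatively to $F^\times$. In classical type, translations preserve $\LT$. In quantum type, $\sigma_\lambda$ multiplies a leading term with monomial $\chi$ by $\chi(-\lambda)$. Therefore
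\[
\LT(\delta_k)=\upsilon_k^r\,\zeta^k\LT(\delta_0),
\]
where $\zeta$ is a scalar with a positive power in $\Omega$. After clearing a common denominator, the $\delta_k$ involve only finitely many monomials. So the unit $\upsilon$ is a scalar. Comparing leading coefficients shows that $(\upsilon^r\zeta)^k$ is admissible, so $\upsilon^r\zeta\in\Omega$. This proves the claim.

\smallskip\noindent\emph{Step 3. Construction of a module.}
In classical type, suitable powers $s_i=t_i^b$ now commute. In quantum type, choose characters $\psi_j$ with $\psi_j(\beta_i)=q^{l\delta_{ij}}$, where $l\geq1$, and choose $b$ so that every $\upsilon^b$ lies in $q^{l\Z}$. Then the elements $s_i=\big(\prod_{j>i}\psi_j^{m_{ij}}\big)t_i^b$ commute for suitable integers $m_{ij}$.

The skew group ring $Z[s_1^{\pm1},\dots,s_n^{\pm1}]$ acts on $Z$, and $S*\Gamma$ is free of finite rank over it. The induced module is a nonzero $H$-module which is finitely generated over $Z$. Apply Theorem~\ref{T:order} to a simple quotient.
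\end{proof}

\begin{thm}\label{T:ann}
Let $A$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item $U(\fr g)$, for a quasireductive Lie superalgebra $\fr g$;
\item $U_q(\fr g)$, for a finite-dimensional simple Lie algebra $\fr g$;
\item an algebra with a homomorphism from $U(\fr g)$, where $\fr g$ is a finite-dimensional simple Lie algebra whose adjoint action on $A$ is locally finite, and $R=U(\fr h)$.
\end{enumerate}
Then an ideal is the annihilator of a simple Cartan-finite module if and only if it is the annihilator of a simple bounded weight module. Theorem~\ref{T:main} applies to every such ideal.
\end{thm}
\begin{proof}
One direction, and the last assertion, follow from Lemma~\ref{L:balanced} and Theorem~\ref{T:main}. Let $L$ be a simple bounded weight module. Fix a simple ideal $\fr s$ of $\fr g_{\bar0}$ in case (a), and put $\fr s=\fr g$ otherwise. For each pair of roots $\pm\beta$ of $\fr s$, fix a copy of $\fr{sl}_2$, or of its quantum analogue, with tame root vectors $e_{\pm\beta}$. Let $T$ be the set of roots whose root vectors act injectively on $L$.

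A root $\beta$ is in $T$ if and only if the support of $L$ contains a ray $z+\Z_{\geq0}\beta$ (compare \cite{Fer}). One direction is clear. If $e_\beta$ is locally nilpotent and there is such a ray, then there are $e_\beta$-singular vectors $v_k\in L[z+k\beta]$ for arbitrarily large $k$. For large $k$, the vectors $e_{-\beta}^kv_k\in L[z]$ are nonzero and have distinct Casimir eigenvalues. This contradicts $\dim L[z]<\infty$.

We claim that $T$ is empty or spans the root space of $\fr s$. Suppose that $\gamma\in T$ and that $\ell\ne0$ vanishes on $T$. The roots outside $\ker\ell$ span a subspace stable under the Weyl group, hence the whole root space. So one of them, say $\beta$, is not orthogonal to $\gamma$. Both $e_{\pm\beta}$ are locally nilpotent. Reflecting a ray in direction $\gamma$ gives $s_\beta\gamma\in T$, although $\ell(s_\beta\gamma)\ne0$. This proves the claim.

In cases (b) and (c), if $T$ spans we apply Proposition~\ref{P:lift}. If $T$ is empty, then $L$ is integrable with finite multiplicities. It is then finite-dimensional, hence Cartan-finite.

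In case (a), let $\fr h'$ be the sum of the Cartan subalgebras of those $\fr s$ for which $T\neq\varnothing$. The module $L$ is finitely generated over $U(\fr g_{\bar0})$. The other simple ideals and the centre act locally finitely, and hence with finitely many weights. So $L$ is bounded for $\fr h'$. If $\fr h'=0$, then $L$ is finite-dimensional. Otherwise, Proposition~\ref{P:lift} applies with $R=U(\fr h')$.
\end{proof}

\section{Examples}\label{S:ex}

\subsection{Classical GWAs and $\fr{sl}_2$}
In the setting of Section~\ref{S:scalar}, the multiplicity $w_O$ is the order of the ideal $B_\lambda B_{-\lambda}$ along $D$, where $D$ and $D-\lambda$ lie far out on opposite sides of $O$. For $A=\C[h](\sigma,a)$, with $\sigma$ a nontrivial shift, it is the number of roots of $a$ in the orbit $O$, counted with multiplicity. So $H$ is obtained by moving all roots in each orbit to a single point. For $\fr{sl}_2$ at an integral central character there is one wall, with $w=2$. Up to unit twists, there are thus three simple modules of rank $1$, in agreement with \cite{N15,LN}.

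\subsection{Witt and Virasoro-type algebras}
By Lemma~\ref{L:balanced}(a), Corollary~\ref{C:rank1} applies to every Lie algebra or superalgebra containing $\fr{sl}_2=\langle L_{-1},L_0,L_1\rangle$ such that $\operatorname{ad}L_0$ is diagonalizable with eigenvalues in $\frac12\Z$.

For the Witt algebra, consider the map $L_k\mapsto t^k(\theta+bk)$, where $\theta=t\,d/dt$. It maps the enveloping algebra onto $\mathcal D(\C^\times)$ if $b\ne0,1$. For $b=0$ and $b=1$, the components of the image in degrees $k\neq0$ are $t^k\theta\C[\theta]$ and $\theta\C[\theta]t^k$. In every case all multiplicities vanish, and $H=\mathcal D(\C^\times)=\C[\theta](\sigma,1)$. This is the algebra that appears in \cite{GLLZ,CLZ}.

\subsection{Superalgebras, quantum groups and Yangians}
For the algebras of Theorem~\ref{T:ann}, the simple Cartan-finite modules of all ranks are parametrized by pairs $(P,E)$. Here $P$ is the annihilator of a simple bounded weight module, and $E$ is an irreducible difference system satisfying \eqref{E:jump} for the GWA attached to $P$.

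For basic classical Lie superalgebras, the simple bounded highest weight modules are listed in \cite{GG}. For quantum groups at generic $q$, cuspidal weight modules exist in types $A$, $B$ and $C$ \cite{FL}, whereas simple Lie algebras have Cartan-free modules only in types $A$ and $C$ \cite{N16}. Case (c) includes the Yangian $Y(\fr g)$ and the enveloping algebra of every current algebra $\fr g\otimes C$, with $C$ commutative and unital.

\end{document}
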